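\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Elliptic Gorenstein singularities, cusps and smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that elliptic Gorenstein surface singularities of any given
multiplicity $d$ are smoothable, apart from finitely many resolution graphs.
It is enough that the minimal resolution have $3d^2$ exceptional curves, and
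the order $d^2$ is optimal. The proof rests on a general construction of
deformations to cusps of the same multiplicity.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the classical question of which elliptic Gorenstein
surface singularities can be smoothed. Those of multiplicity at most $9$
always can, and in each higher multiplicity some cannot. We show that in a
given multiplicity the non-smoothable ones belong to finitely many
topological types.

Let $(F\ni o)$ be an elliptic Gorenstein singularity, let $M\to F$ be its
minimal resolution, and let $E$ be the reduced exceptional curve, with $r$
components $E_i$. Write $Z=\sum z_iE_i$ for the fundamental cycle and put
\[
b_i:=-E_i^2,\qquad d:=-Z^2.
\]
The multiplicity of $F$ is $\max(d,2)$. A \emph{chain} is a nonempty sequence
of smooth rational curves in which consecutive members have intersection
number $1$ and the others are disjoint. We say that $F$ is of
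\emph{Kodaira type} if $z_i=1$ whenever $K_M\cdot E_i>0$.

\begin{theorem}
\label{main1}
Let $E_1,\dots,E_m$ be a chain in $E$. Suppose that at least one of the
following conditions is satisfied:
\begin{enumerate}
\item[(a)] $z_1,\dots,z_m\le 2$;
\item[(b)] $m\le 3$;
\item[(c)] $F$ is of Kodaira type and $b_1=\dots=b_m=2$.
\end{enumerate}
Then $F$ deforms to the cusp $(b_0,b_1,\dots,b_m)$, where $b_0$ is determined
by $\sum_{i=0}^m(b_i-2)=d$.
\end{theorem}

Its main consequence is the following.

\begin{theorem}
\label{main2}
The singularity $F$ is smoothable in each of these cases:
\begin{enumerate}
\item
$E$ contains a chain of $\ell$ curves with $b_i=2$ and $z_i\le 2$, and
$d\le \ell+10$;
\item
$r\ge 3d^2$;
\item
$F$ is of Kodaira type, its link is a rational homology sphere, and
$d\le r+6$;
\item
$E$ is a normal crossing tree of rational curves and $d\le 11$.
\end{enumerate}
In particular, for every $d$ only finitely many weighted graphs occur for
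non-smoothable elliptic Gorenstein singularities of multiplicity $d$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item
A simple elliptic singularity is smoothable exactly when $d\le 9$ \cite{Pi}.
Karras \cite{K2} deformed every elliptic Gorenstein singularity to a simple
elliptic one with the same $d$, which settles the range $d\le 9$; see also
\cite{Sv}. For triangle singularities see \cite{Lo2}. For cusps the answer is
given by Looijenga's conjecture \cite{Lo1}, proved in \cite{GHK} and
\cite{En}; see also \cite{FM}, \cite{EF}. In these three classes $Z$ is
reduced. Deformations of singularities of Kodaira type were constructed from
elliptic pencils in \cite{K1}. Parts (i), (ii) and (iv) of
Theorem~\ref{main2} allow non-reduced tangent cones, and no part restricts
the analytic structure.
\item
Every smoothable $F$ satisfies Wahl's inequality $d\le r+10$ \cite{W2},
\cite{St}. So the constant in (iii) is within $4$ of the best possible. In
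Section~\ref{examples} we show that the constant in (i) is within $3$ of the
best possible, and that the order $d^2$ in (ii) cannot be lowered. We do not
decide smoothability for the finitely many graphs that remain in each
multiplicity.
\item
Prokhorov \cite{Pr} studied the hypersurface case $d\le3$, where the equation
itself provides a smoothing, by means of log canonical thresholds and log
Enriques surfaces. The infinite series in his tables arise by lengthening
chains of $(-2)$-curves, and his invariants do not detect these lengths. For
large $d$, such chains are what produces our smoothings.
\item
Finding adjacencies by lifting cycles to deformations of $M$ is an idea of
Laufer \cite{L2}. A dimension count reduces Theorem~\ref{main1} to an
inequality for dual graphs. We obtain this inequality by applying Karras's
theorem to auxiliary singularities, whose graphs contain arbitrarily many
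copies of one branch of the given graph.
\end{enumerate}
\end{remarks}

Section~\ref{prelim} collects the results that we quote.
Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{proof1}
and~\ref{proof2}. Section~\ref{examples} deals with the sharpness of the
bounds.

\section{Preliminaries}
\label{prelim}
We work with complex analytic germs. For a cycle $D$ put
$\chi(D)=-\frac12D\cdot(D+K)$.

\begin{definition}
A normal Gorenstein surface singularity $F$ is \emph{elliptic} if
$h^1(M,\OOO_M)=1$. It \emph{deforms to} a singularity of a given type if the
general fibre of some flat one-parameter deformation of $F$ has a point of
that type.
\end{definition}

If this point is elliptic, the other singular points of the fibre are
Du~Val, by semicontinuity of the geometric genus. Openness of versality then
shows that $F$ is smoothable whenever it deforms to a smoothable elliptic
singularity.

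\begin{theorem}[{\cite[\S3]{L1}}]
\label{laufer}
A normal surface singularity is elliptic Gorenstein if and only if its
minimal resolution carries a cycle $Z>0$ with support $E$ such that
\begin{equation}
\label{ell}
Z\cdot E_i=-K\cdot E_i\ \text{ for all $i$},\qquad
\chi(D)\ge1\ \text{ for all $0<D<Z$}.
\end{equation}
Then $Z$ is the fundamental cycle. Either $E$ is a normal crossing tree of
smooth rational curves, or $Z=E$ is one of the following: an irreducible
curve of arithmetic genus one, a cycle of smooth rational curves, two simply
tangent smooth rational curves, or three smooth rational curves through an
ordinary triple point.
\end{theorem}

In the first alternative we call the weighted dual graph an
\emph{elliptic tree}, and $z_i$ the \emph{multiplicity} of the vertex $i$.
The first condition in \eqref{ell} gives
\begin{equation}
\label{sym}
2\chi(D)=D\cdot(Z-D)=2\chi(Z-D).
\end{equation}
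For a tree it also gives
\begin{equation}
\label{adj}
\sum_{j\sim i}z_j=2z_i+(b_i-2)(z_i-1),\qquad d=\sum_i z_i(b_i-2),
\end{equation}
where $j\sim i$ means that the vertices are adjacent.

Conversely, take a weighted tree with all $b_i\ge2$ and some $b_i\ge3$, and
suppose that it carries a positive cycle $Z$ of full support satisfying
\eqref{ell}. Then all $Z\cdot E_i\le0$ and not all vanish, so the tree is
negative definite. By Grauert's criterion it is an elliptic tree.

For an elliptic tree of Kodaira type, \eqref{adj} reads
$\sum_{j\sim i}z_j=2z_i$, and some $z_i$ equals $1$. Hence the underlying
graph is an extended Dynkin diagram $\tilde{\mathrm D}_n$ or
$\tilde{\mathrm E}_n$, and $Z$ is its primitive null root.

\subsection{Deformations of the resolution}
\label{def-res}
Take $M$ strictly pseudoconvex. By \cite{L3} there is a $1$-convex family
$\mathcal M\to(Q\ni0)$ over a smooth base, with $M_0=M$, whose
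Kodaira--Spencer map $T_tQ\to H^1(M_t,\Theta)$ is bijective for $t=0$ and
surjective for $t$ near $0$. It induces every deformation of the germ of
$M_t$ along its exceptional set. The function $h^1(\OOO_{M_t})$ is upper
semicontinuous. Over a reduced germ through $0$ on which it is constant, the
family blows down to a flat deformation of $F$ \cite{Ri}, \cite{W1}.

Let $C>0$ be a cycle supported on $E$. The space $H^0(\OOO_C(C))$ embeds in
$H^1_E(\OOO_M)$, which is zero by duality and Grauert--Riemenschneider
vanishing. So the germ at $C$ of the relative Douady space is a closed subgerm
$Q_C\subset Q$, the locus over which $C$ lifts. The obstructions lie in
$H^1(\OOO_C(C))$. Therefore every component of $Q_C$ has codimension at most
\begin{equation}
\label{upper}
h^1(\OOO_C(C))=-C^2-\chi(C).
\end{equation}

There is also a bound in the other direction. Let $A\subset M_t$ be a reduced
compact curve with total Tjurina number $\tau(A)$. The image $N'$ of
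$\Theta\to\OOO_A(A)$ has colength $\tau(A)$. The map
$T_tQ\to H^1(N')$ is surjective, because $H^2$ of coherent sheaves on $M_t$
vanishes. Suppose that $A$ deforms locally trivially over a submanifold
$Y\ni t$ of $Q$. Then $T_tY$ lies in the kernel of this map, so
\begin{equation}
\label{lower}
\codim Y\ge\tau(A)-\chi(\OOO_A(A)).
\end{equation}
In particular, a smooth elliptic curve with self-intersection $-d$ lifts over
a submanifold of codimension exactly $d$.

\begin{theorem}[\cite{K2}]
\label{karras}
An elliptic Gorenstein singularity with $d\ge3$ deforms to a simple elliptic
singularity with the same $d$.
\end{theorem}

The number $K^2$ of the minimal resolutions is constant in this deformation.
By \cite{L4} it has a simultaneous minimal resolution after a finite base
change. The negative of the relative canonical divisor of this resolution is
a flat family of divisors, in which $Z$ deforms to a smooth elliptic curve.
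Together with \cite{Pi}, Theorem~\ref{karras} also shows that $F$ is
smoothable for $d\le9$; for $d\le3$ it is a hypersurface.

\subsection{Cusps}
The \emph{cusp} $(b_1,\dots,b_r)$, $r\ge2$, is the singularity for which $E$
is a cycle of rational curves with self-intersections $-b_i$. Write $2^k$ for
$k$ consecutive entries equal to $2$. The cycle \emph{dual} to
$(p_1+3,2^{q_1},\dots,p_k+3,2^{q_k})$ is
$(2^{p_1},q_1+3,\dots,2^{p_k},q_k+3)$. Duality interchanges $r$ and $d$.

\begin{theorem}[\cite{Lo1}, \cite{GHK}, \cite{En}]
\label{cusps}
A cusp is smoothable if and only if its dual cycle is an anticanonical
divisor on a smooth rational surface.
\end{theorem}

For $r=2$ this happens exactly when $d\le11$ and the cusp is neither $(4,11)$
nor $(7,8)$ \cite{FM}. We use this list only for Theorem~\ref{main2}(iv).

\section{Proof of Theorem~\ref{main1}}
\label{proof1}
\subsection{Notation}
Let $\Gamma$ be an elliptic tree. For a set $B$ of its vertices put
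\[
\kappa(B):=\sum_{i\in B}\bigl(1-(z_i-1)(b_i-2)\bigr).
\]
By \eqref{adj},
\begin{equation}
\label{kappa}
\sum_{i\in\Gamma}(b_i-1)=d+\kappa(\Gamma).
\end{equation}
The essential point is a lower bound for $\kappa(\Gamma)$. We begin with a
weak bound and then amplify it.

\begin{lemma}
\label{weak}
If $d\ge3$, then $\kappa(\Gamma)\ge0$.
\end{lemma}

\begin{proof}
Choose a singularity with graph $\Gamma$ and put
$\Sigma:=\bigcap_iQ_{E_i}\subset Q_Z$. By \eqref{upper} and \eqref{kappa},
$\codim\Sigma\le d+\kappa(\Gamma)$.

For $t\in\Sigma$ near $0$, the lifted curves have graph $\Gamma$. They span
$H_2(M_t)$, so they form the whole exceptional set of $M_t$. By
Theorem~\ref{laufer} they contract to an elliptic Gorenstein singularity.
Theorem~\ref{karras} and versality give an arc in $Q_Z$ through $t$, at whose
general point the lift of $Z$ is a smooth elliptic curve. There $Q_Z$ is
smooth of codimension $d$. Thus every point of $\Sigma$ lies on a component
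of $Q_Z$ of codimension $d$, and $\codim\Sigma\ge d$.
\end{proof}

\begin{lemma}
\label{branch}
Let $v$ be a vertex of multiplicity $2$, and let $B$ be a connected component
of $\Gamma\setminus\{v\}$. If the vertex of $B$ adjacent to $v$ has
multiplicity $a$, then $\kappa(B)\ge a$.
\end{lemma}

\begin{proof}
For $N\ge5$, attach $N$ copies of $B$ to a new vertex $E_0$ with
$b_0=Na-2$, in the way that $B$ is attached to $v$. Call this tree
$\Gamma_N$. Let $Z_N$ have coefficient $2$ at $E_0$ and agree with $Z$ on each
copy of $B$. Then $Z_N\cdot E_0=Na-2b_0=2-b_0$. At the other vertices the
first condition in \eqref{ell} is inherited from $\Gamma$.

To check the second condition, let $0<D<Z_N$ and write
$D=sE_0+\sum_{j=1}^N D_j$, with $D_j$ supported on the $j$-th copy. By
\eqref{sym} we may suppose that $s\le1$. Regard each $D_j$ as a cycle on
$\Gamma$. If $s=0$, then $\chi(D)=\sum\chi(D_j)\ge1$. If $s=1$, then
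\[
\chi(D)=1+\sum_j\bigl(\chi(E_v+D_j)-1\bigr)\ge1,
\]
since $0<E_v+D_j<Z$. So $\Gamma_N$ is an elliptic tree. For large $N$,
Lemma~\ref{weak} gives
\[
0\le\kappa(\Gamma_N)=1-(Na-4)+N\kappa(B)=5+N\bigl(\kappa(B)-a\bigr).
\]
Let $N\to\infty$.
\end{proof}

\begin{lemma}
\label{arm}
Let $v$ be a vertex of multiplicity $z\ge2$. Increase $b_v$ by one, and
attach to $v$ a chain of $(-2)$-curves with multiplicities
$z-1,z-2,\dots,1$. The result is an elliptic tree $\Gamma^+$ with
$\kappa(\Gamma^+)=\kappa(\Gamma)$.
\end{lemma}

\begin{proof}
The extended cycle $Z^+$ satisfies the first equation in \eqref{adj}. Let
$0\le D^+\le Z^+$ restrict to $D$ on $\Gamma$. Denote its coefficients at $v$
and along the new chain by $x_0,x_1,\dots,x_{z-1}$, and put $x_z=0$ and
$\delta_j=x_{j-1}-x_j$. Expanding the intersection form gives
\[
\chi(D^+)=\chi(D)+\frac12\sum_{j=1}^z\delta_j(\delta_j-1),
\]
where $\chi(D)$ is computed on $\Gamma$. This is positive unless
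$D\in\{0,Z\}$ and all $\delta_j\in\{0,1\}$. Since $\sum\delta_j=x_0$, these
conditions force $D^+\in\{0,Z^+\}$. Finally, the new vertices add $z-1$ to
$\kappa$, and the change of $b_v$ subtracts $z-1$.
\end{proof}

\begin{proposition}
\label{estimate}
If $\Gamma$ contains a connected subgraph $S$ with $s\ge1$ vertices, all of
multiplicity $2$, then $\kappa(\Gamma)\ge s+4$. For every elliptic tree,
$\kappa(\Gamma)\ge5$.
\end{proposition}

\begin{proof}
By \eqref{adj}, the vertices outside $S$ and adjacent to it have total
multiplicity
\[
\sum_{i\in S}(b_i+2)-4(s-1)=\sum_{i\in S}(b_i-2)+4.
\]
Lemma~\ref{branch} applies to each component of $\Gamma\setminus S$, so
$\kappa(\Gamma\setminus S)$ is at least this number. Adding
$\kappa(S)=s-\sum_{i\in S}(b_i-2)$ proves the first assertion.

Every elliptic tree has a vertex of multiplicity at least $2$, since
$\chi(E)=1$ and $\chi(Z)=0$. By Lemma~\ref{arm} we may suppose, without
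changing $\kappa$, that it has a vertex of multiplicity exactly $2$. This
gives the second assertion.
\end{proof}

\subsection{Construction of the deformation}
Let $F$ and $E_1,\dots,E_m$ be as in Theorem~\ref{main1}. Put $C_i:=E_i$ for
$1\le i\le m$ and
\[
C_0:=Z-E_1-\dots-E_m.
\]
A chain has $\chi=1$, so $\chi(C_0)=1$ by \eqref{sym}. In particular
$C_0>0$. For $0\le i\le m$ we have $-C_i^2-\chi(C_i)=K\cdot C_i+1$. Let $Y$
be a reduced irreducible component of the germ $\bigcap_{i=0}^mQ_{C_i}$.
Since $Q$ is smooth, \eqref{upper} gives
\begin{equation}
\label{count}
\codim Y\le\sum_{i=0}^m(K\cdot C_i+1)=d+m+1.
\end{equation}
For $t\in Y$ denote the lifted cycles by $C_{i,t}$, and their sum by $Z_t$.

The exceptional set of the family is proper over $Y$. So there is a nowhere
dense analytic subset of $Y$ outside which $Y$ is smooth and the reduced
exceptional curves form an equisingular family. Choose an arc in $Y$ through
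$0$ whose general point $t$ lies outside this subset.

After a finite base change of the arc, each compact curve in $M_t$
specializes to a nonzero effective cycle on $E$. Specialization preserves
intersection numbers and degrees of $K$, and it takes $Z_t$ to $Z$. Hence $K$
has non-negative degree on all compact curves of $M_t$, and $Z_t$ satisfies
\eqref{ell}. By \eqref{sym} the support $A$ of $Z_t$ is connected. No other
compact curve meets $A$, since $K$ would be negative on it. So $A$ is one of
the curves listed in Theorem~\ref{laufer}. It contains the chain
$C_{1,t},\dots,C_{m,t}$.

The singularities of $A$ are simple. Thus its equisingular deformation over
$Y$ is locally trivial, and \eqref{lower} applies.

\subsection{Case: $A$ is a normal crossing tree}
Let $\Gamma'$ be its graph. The right side of \eqref{lower} is the sum of the
numbers $b_i-1$ over $\Gamma'$. So \eqref{kappa} and \eqref{count} give
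$\kappa(\Gamma')\le m+1$. We exclude this case by showing that
$\kappa(\Gamma')\ge m+2$.

Under (b), this follows from $\kappa(\Gamma')\ge5$.

Under (a), we may suppose that $m\ge4$. Since $Z_t$ specializes to $Z$, the
curves $C_{1,t},\dots,C_{m,t}$ have multiplicity at most $2$ in $Z_t$.
Suppose that an interior curve of this chain has multiplicity $1$. By
\eqref{adj} so do its two neighbours. Cut $\Gamma'$ at one of these two edges
and let $D$ be the part of $Z_t$ on one side. Then $D\cdot(Z_t-D)=1$, whereas
this number is even by \eqref{sym}. So the $m-2$ interior curves have
multiplicity $2$, and Proposition~\ref{estimate} applies.

Under (c), the tree $\Gamma'$ is again of Kodaira type. Indeed, a multiple
component of $Z_t$ on which $K$ is positive would produce one in $Z$ by
specialization. Thus $\Gamma'$ has underlying graph $\tilde{\mathrm D}_n$ or
$\tilde{\mathrm E}_n$, and $\kappa(\Gamma')=n+1$. Our chain of $(-2)$-curves
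misses a vertex with $b\ge3$. This vertex has multiplicity $1$, so its
complement is $\mathrm D_n$ or $\mathrm E_n$, which is not a chain. Hence
$m\le n-1$.

\subsection{Case: $Z_t$ is reduced}
Now $A$ has $k\ge m+1$ components, and $\chi(\OOO_A(A))=-d$. If $A$ is a
cycle, then $\tau(A)=k$. For two tangent curves or three concurrent curves,
$\tau(A)=k+1$. By \eqref{lower} and \eqref{count} we have $\tau(A)\le m+1$.
So $A$ is a cycle with exactly the components $C_{0,t},\dots,C_{m,t}$.

Along the arc $h^1(\OOO_{M_t})$ is at least $1$ because of this cycle, and at
most $1$ by semicontinuity. By \ref{def-res} the family blows down to a
deformation of $F$. Its general fibre has the cusp
$(-C_0^2,b_1,\dots,b_m)$, and $-Z_t^2=d$. Theorem~\ref{main1} is proved.

\section{Proof of Theorem~\ref{main2}}
\label{proof2}
Throughout this section we may suppose that $d\ge10$.

\subsection{Proof of (i)}
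\label{cusp-smooth}
By Theorem~\ref{main1}(a), $F$ deforms to the cusp $(d+2,2^\ell)$. We show
that this cusp is smoothable when $d\le\ell+10$. Its dual cycle is
$(2^{d-1},\ell+3)$.

Blow up the node of a nodal cubic $B\subset\PP^2$. Then, $d-2$ times in
succession, blow up a point where $B$ meets the newest exceptional curve. We
obtain an anticanonical cycle with self-intersections
\[
\underbrace{-2,\dots,-2}_{d-2},\ -1,\ 7-d.
\]
Finally, blow up one general point of the $(-1)$-curve and $\ell+10-d$
general points of $B$. The strict transform is the dual cycle, and
Theorem~\ref{cusps} applies.

\medskip
To deduce (ii) we must find a suitable chain in every large graph.

\begin{lemma}
\label{flat}
If two adjacent vertices of an elliptic tree have the same multiplicity, then
this multiplicity is $2$.
\end{lemma}

\begin{proof}
Cut the edge between the vertices $v_1$ and $v_2$ in question. We get trees
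$\Gamma_1\ni v_1$ and $\Gamma_2\ni v_2$, and a decomposition $Z=Z_1+Z_2$. For
a cycle $D$ on $\Gamma_\nu$ let $s(D)$ be its coefficient at $v_\nu$, and put
\[
(D,D'):=D\cdot D'+s(D)s(D'),\qquad q(D):=(D,Z_\nu-D).
\]
For $i\in\Gamma_\nu$ we have $(Z_\nu,E_i)=Z\cdot E_i\le0$ and
$q(E_i)+s(E_i)=2$. For cycles $D_\nu$ on $\Gamma_\nu$, formula \eqref{sym}
becomes
\begin{equation}
\label{glue}
2\chi(D_1+D_2)=q(D_1)+q(D_2)+\bigl(s(D_1)-s(D_2)\bigr)^2.
\end{equation}

Run Laufer's algorithm for the new form: start with $D=E_{v_\nu}$, and
replace $D$ by $D+E_i$ as long as $(D,E_i)>0$ for some $i\in\Gamma_\nu$. We
always have $D\le Z_\nu$. Indeed, if $D\le Z_\nu$ and their coefficients at
$E_i$ agree, then $(D,E_i)\le(Z_\nu,E_i)\le0$. Each step changes $q+s$ by
$2-2(D,E_i)\le0$. So $q(D)+s(D)\le2$ throughout.

Suppose that the algorithm stops with $s(D)=1$. Then $(D,E_i)\le0$ for all
$i\in\Gamma_\nu$, so $q(D)\le0$. By \eqref{glue} we get $2\chi(D)\le1$,
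contrary to \eqref{ell}. Hence on each side the algorithm passes through a
cycle $D_\nu$ with $s(D_\nu)=2$ and $q(D_\nu)\le0$. Now \eqref{glue} gives
$\chi(D_1+D_2)\le0$. Therefore $D_1+D_2=Z$, and the multiplicity is $2$.
\end{proof}

\begin{proposition}
\label{size}
Let $\ell\ge0$ be the greatest length of a chain in $E$ with all $b_i=2$ and
$z_i\le2$. Then $r\le d(3\ell+25)$.
\end{proposition}

\begin{proof}
At most $d$ components have $K\cdot E_i>0$. So $r\le d(\ell+1)$ for a cusp.
In the other cases with $Z$ reduced, $r\le3$. It remains to consider an
elliptic tree.

The $(-2)$-curves form disjoint Dynkin diagrams $G$. Call a $(-2)$-curve
\emph{marked} if it meets a curve with $b_i\ge3$. Let $a_G\ge1$ be the total
multiplicity of the marked vertices of $G$. For $b_i\ge3$, formula
\eqref{adj} gives $\sum_{j\sim i}z_j\le b_iz_i\le3(b_i-2)z_i$. Hence
\[
\sum_Ga_G\le3d.
\]
It suffices to show that $G$ has at most $(\ell+8)a_G$ vertices. This is
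clear for type $\mathrm E$.

For type $\mathrm A$, let $x_1,\dots,x_n$ be the multiplicities along $G$.
For type $\mathrm D$, omit one of the two leaves of the fork, and list the
multiplicities along the remaining chain, ending at the other leaf of the
fork. Put $x_0=x_{n+1}=0$. By \eqref{adj} we have $2x_j\ge x_{j-1}+x_{j+1}$,
with equality unless the $j$-th vertex is marked or is the branch vertex.

Let $j$ be the first index where the maximum is attained. The inequality is
strict at $j$. If this vertex is marked, then $x_j\le a_G$. Otherwise it is
the branch vertex, and the two leaves of the fork have total multiplicity
$2x_j-x_{j-1}>x_j$. One of them has multiplicity greater than $x_j/2$, so it
is marked by \eqref{adj}. In both cases $x_j\le2a_G$.

By concavity, at most $2(2a_G-1)$ of the integers $x_1,\dots,x_n$ are smaller
than $x_j$. The others are consecutive, and by Lemma~\ref{flat} there are at
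most $\max(\ell,1)$ of them. Including the omitted leaf, $G$ has at most
$\ell+4a_G$ vertices.
\end{proof}

\subsection{Proof of (ii)}
Suppose that $F$ is not smoothable. Then (i) and the assumption $d\ge10$ give
$\ell\le d-10$. By Proposition~\ref{size},
\[
r\le d(3d-5)<3d^2.
\]
Since $0\le K\cdot E_i\le d$ for all $i$, only finitely many weighted graphs
satisfy this bound. This also proves the last assertion of the theorem.

\subsection{Proof of (iii)}
Here $r\ge d-6\ge4$ and $F$ is not a cusp. So the graph is an elliptic tree
of type $\tilde{\mathrm D}$ or $\tilde{\mathrm E}$. Its vertices of
multiplicity at least $2$ are $(-2)$-curves. They contain a chain of length
$r-4$ in type $\tilde{\mathrm D}$, and of length $3$, $5$, $7$ in types
$\tilde{\mathrm E}_6$, $\tilde{\mathrm E}_7$, $\tilde{\mathrm E}_8$. In all
cases there is a chain of $r-4$ such curves. By Theorem~\ref{main1}(c), $F$
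deforms to the cusp $(d+2,2^{r-4})$, which is smoothable by
\ref{cusp-smooth}.

\subsection{Proof of (iv)}
Apply Theorem~\ref{main1}(b) to two adjacent curves. Then $F$ deforms to a
cusp $(e_1+2,e_2+2,e_3+2)$ with $e_1+e_2+e_3=d$. By the same theorem, this
cusp deforms to each of the cusps $(e_i+2,d-e_i+2)$. By the list following
Theorem~\ref{cusps}, one of them is smoothable unless $d=11$ and all $e_i$
lie in $\{2,5,6,9\}$. No three elements of this set, with repetitions
allowed, have sum $11$. Theorem~\ref{main2} is proved.

\section{Examples}
\label{examples}
We first show that the bound in Theorem~\ref{main2}(ii) has to be quadratic.

\begin{example}
For $k\ge5$ put $L=10k+35$. Consider the cusp whose dual cycle has $L$
consecutive entries $2$, followed by $k$ entries equal to $k$. It has
\[
d=11k+35,\qquad r=k(k-2),
\]
so $r/d^2\to1/121$. We claim that it is not smoothable.

Otherwise the dual cycle $D$ is anticanonical on a smooth rational surface.
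A $(-1)$-curve not contained in $D$ meets $D$ once, at a smooth point.
Contract such curves until none is left, and call the resulting surface $V$.
Blowing down components of $D$ creates no new curves of this kind. So there is
a morphism $V\to V_0$, with $V_0=\PP^2$ or $\FF_n$, which contracts only
components of $D$.

The image of $D$ in $V_0$ has at most four components. If $n\ge3$, it
contains the negative section, whence $n\le k$, and its components have
self-intersection at most $n+4$. On the other possible surfaces $V_0$ they
have self-intersection at most $9$. So on every surface between $V$ and
$V_0$, the self-intersections of the components lie in $[-k,k+4]$.

Among the $L$ former $(-2)$-curves, some $2k+7$ consecutive ones are
contracted by $V\to V_0$. On $V$ they form a negative definite chain of
$(-1)$- and $(-2)$-curves. Hence its $2k+5$ interior members are
$(-2)$-curves. Carry out the contractions until an end of this interior chain
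first becomes a $(-1)$-curve. We may then contract its $2k+5$ members one
after another, starting from that end. This raises the self-intersection of
the adjacent component by at least $2k+5$, which is impossible.
\end{example}

The invariant $\kappa$ also gives an obstruction. It follows directly from
known dimension formulas.

\begin{proposition}
\label{necessary}
If all singularities with a given elliptic tree $\Gamma$ are smoothable, then
$d\le\kappa(\Gamma)+9$.
\end{proposition}

\begin{proof}
Every smoothing component of a Gorenstein surface singularity has dimension
$h^1(\Theta_M)+10p_g+2K^2$ \cite{W2}, \cite{GL}, \cite{Lo3}. In our case this
is $\dim Q+10-2d$. The equisingular locus $\Sigma$ from the proof of
Lemma~\ref{weak} has dimension at least $\dim Q-d-\kappa(\Gamma)$. The family
over it blows down, and $\Sigma$ embeds in the versal base of $F$ \cite{W1}.
By assumption its image lies in the union of the smoothing components, and
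it contains no point with smooth fibre. Hence
$-d-\kappa(\Gamma)<10-2d$.
\end{proof}

\begin{example}
Take a vertex with self-intersection $-b\le-3$. Attach to it $b$ leaves and a
chain of $p\ge1$ vertices, and attach two more leaves to the far end of the
chain. Let all vertices except the first be $(-2)$-curves. For $b=3$ this is
the series $3\mathrm A_{*o}\mathrm A_{n**o}$ of \cite{L1}, \cite{Pr}. By
Lemma~\ref{arm} it is an elliptic tree for every $b\ge3$. The leaves have
multiplicity $1$ and the other vertices have multiplicity $2$. Thus
\[
d=2b-4,\qquad r=b+p+3,\qquad \kappa=p+5.
\]
Theorem~\ref{main2}(i), with $\ell=p+1$, shows that all singularities with
this graph are smoothable if $d\le p+11$. By Proposition~\ref{necessary},
some are not smoothable if $d\ge p+15$. So the constant $10$ in
Theorem~\ref{main2}(i) cannot be replaced by $14$. Wahl's inequality gives
only $d\le2p+30$ for these graphs.
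\end{example}

\begin{example}
Let $d\ge13$. Take the diagram $\tilde{\mathrm D}_{d-9}$, give one leaf
self-intersection $-(d+2)$, and let the other vertices be $(-2)$-curves. This
is an elliptic tree of Kodaira type with $r=d-8$. It contains a chain as in
Theorem~\ref{main2}(i) of length $d-10$, so every singularity with this graph
is smoothable. By the Laufer--Steenbrink formula \cite{St}, each smoothing
has Milnor number $12+r-d=4$. Thus smoothings with Milnor number $4$ occur in
every multiplicity $d\ge13$, for singularities whose link is a rational
homology sphere.
\end{example}

\end{document}
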